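\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bS}{\mathbf S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\newcommand{\oM}{\overline{M}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gluing Hamiltonian Gromov--Witten invariants]
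{The gluing problem for Hamiltonian Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety with a nontrivial action of $\CC^*$. We extend the Hamiltonian Gromov--Witten invariants of $X$, which count twisted holomorphic maps, to cohomology classes on $\oM_{g,n}$, and we determine their behaviour when the curve degenerates.

A gluing axiom like the one in Gromov--Witten theory was expected. We prove that no axiom with a finite diagonal class can hold, for any $X$: the four-point invariants have infinite rank. A gluing axiom does hold for the jumps of the invariants across walls, once the state space is enlarged to the localized equivariant cohomology of $X$ with its residue pairing. It yields a closed formula for the invariants of a fixed curve of any genus.
\end{abstract}

\maketitle
\tableofcontents

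\section{Introduction}

\subsection{}
Let $X$ be a compact symplectic manifold with a circle action generated by a Hamiltonian $H$ and with an invariant compatible almost complex structure. Let $C$ be a compact Riemann surface with an area form $v$ of total mass $1$. A twisted holomorphic map is made of a circle bundle $P\to C$, a connection $A$ and a section $\phi$ of $P\times_{S^1}X$ such that
\begin{equation}\label{eq:vortex}
\overline\partial_A\phi=0,\qquad i\,\iota_vF_A+H(\phi)=c
\end{equation}
for a given real constant $c$. Evaluating $\phi$ at marked points, pulling back equivariant cohomology classes and integrating over the compactified moduli space, one obtains the Hamiltonian Gromov--Witten invariants of Mundet i Riera \cite{M1}; see also \cite{CGMS}.

The invariants are indexed by a class $B\in H_2^{S^1}(X)$, which determines the degree $d$ of $P$. By (\ref{eq:vortex}) the mean value of $H(\phi)$ is
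$$\tau=c-2\pi d.$$
We call $\tau$ the level, and we use it as the parameter in place of $c$.

\subsection{}
In \cite{MT} Mundet i Riera and Tian allowed $C$ to degenerate and proved a compactness theorem. Their goal was to couple the invariants to gravity, that is, to refine them to classes on $\oM_{g,n}$ obeying a gluing axiom like that of Gromov--Witten theory. Both the classes and the axiom were left for a sequel, which to our knowledge has not appeared.

This paper answers the question for smooth projective $X$. From now on the circle action comes from a nontrivial algebraic action of $T=\CC^*$, and we write $H_T=H_T^*(X;\QQ)$, which is a free module over $\QQ[u]$. For a fixed curve of genus $g$ with fixed marked points, let
$$\Phi^\tau_{g,d}(\alpha_1,\dots,\alpha_n)\in\QQ((q)),\qquad \alpha_i\in H_T,$$
be the generating series of the invariants of degree $d$, in which $q$ records the pairing of $B$ with the equivariant K\"ahler class. The invariants are defined with the algebraic virtual class, as in \cite{GW}; see Section \ref{s:jacobians}.

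The first result is that the expected axiom fails, whatever $X$ is.

\begin{theorem}\label{thm:rank}
Let $\tau$ be a regular value of $H$ with $\min H<\tau<\max H$, and let $d\in\ZZ$. The bilinear form
$$(\alpha,\beta)\longmapsto\Phi^\tau_{0,d}(\alpha,1,\beta,1)$$
on $H_T$ has infinite rank over $\QQ((q))$.
\end{theorem}

The form of the axiom is not specified in \cite{MT}, so let us say what the theorem excludes. Degenerate a sphere with four marked points into two spheres. A gluing axiom of the usual kind would then give an identity
$$\Phi^\tau_{0,d}(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\sum_{i=1}^r f_i(\alpha_1,\alpha_2)\,g_i(\alpha_3,\alpha_4).$$
Here $i$ runs over the K\"unneth components of some diagonal class in $H_T\otimes H_T$ (for instance the biinvariant diagonal of \cite{M3}) and over the ways of distributing the degree. There are finitely many of the latter, since (\ref{eq:vortex}) bounds the degree on a component of positive area.

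By Theorem \ref{thm:rank} there is no such identity, for any bilinear forms $f_i,g_i$. Changing the levels on the two components does not help. Neither does adding finitely many states at the node to account for nontrivial holonomy.

\subsection{}
To state the axiom which does hold we first need classes on $\oM_{g,n}$. Over nodal curves they depend on two choices, described in Section \ref{ss:stability}: a generic stability condition $\theta$ for line bundles, and a rule $a$ which distributes the area among the components. Over smooth curves they depend on neither. Put $\cH=H_T[u^{-1}]$.

\begin{theorem}\label{thm:classes}
Let $n\geq1$ and $2g-2+n>0$. For every $\tau$ outside a finite set there is a proper Deligne--Mumford stack $\cN^\tau_{g,n,B}\to\oM_{g,n}$, with a virtual class and evaluation maps to $[X/T]$. Its points over a smooth curve are the twisted holomorphic maps of level $\tau$ with trees of bubbles attached, of total class $B$. The resulting maps $\Phi^\tau_{g,n,B}:H_T^{\otimes n}\to H^*(\oM_{g,n})$ satisfy
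$$\Phi^\tau_{g,n,B}=\sum_{t<\tau}W^t_{g,n,B},$$
where the wall terms $W^t_{g,n,B}$ vanish for all but finitely many $t$ and are defined on all of $\cH^{\otimes n}$.
\end{theorem}

Let $\sum_k\gamma_k\otimes\gamma^k\in H_T\otimes_{\QQ[u]}H_T$ be the equivariant class of the diagonal of $X$. The space $\cH$ carries the pairing $\Res\int_X\alpha\beta$, where $\Res$ extracts the coefficient of $u^{-1}$. The inverse of this pairing is the infinite sum $\sum_{k,j}u^j\gamma_k\otimes u^{-1-j}\gamma^k$. The following is the main part of Theorem \ref{thm:main}, which also treats nonseparating nodes.

\begin{theorem}\label{thm:gluing}
Let $\xi:\oM_{g_1,I\cup\{*\}}\times\oM_{g_2,J\cup\{*\}}\to\oM_{g,n}$ be a gluing map. For any $\alpha_1,\dots,\alpha_n\in\cH$ we have
\begin{multline*}
\xi^*W^t_{g,n,B}(\alpha_I,\alpha_J)\\
=\sum_{\substack{B_1+B_2=B\\ t_1+t_2=t}}\ \sum_k\sum_{j\in\ZZ}
W^{t_1}_{g_1,|I|+1,B_1}(\alpha_I,u^j\gamma_k)\times
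W^{t_2}_{g_2,|J|+1,B_2}(u^{-1-j}\gamma^k,\alpha_J).
\end{multline*}
The degrees of $B_1$ and $B_2$, and the data $(\theta,a)$ on each factor, are those induced by $(\theta,a)$. Only finitely many terms are nonzero.
\end{theorem}

Thus the invariants do glue, but one wall at a time, and negative powers of $u$ have to be allowed at the node.

\subsection{}
The gluing axiom computes the invariants of a fixed curve. Let $\star$ be the small equivariant quantum product of $X$. The cohomology of the fixed components lying below the level $\tau$ is a direct factor of $\cH$. Its unit deforms to an idempotent $\varepsilon_{<\tau}$ for $\star$. Let $\sS$ be the Seidel element of the action. The following theorem is proved in Section \ref{s:fixed}, where we keep track of the whole class $B$.

\begin{theorem}\label{thm:formula}
There is an element $\sK\in H_T((q))$, defined by genus one invariants and independent of $g$, $d$ and $\tau$, such that for $n\geq3$ and every regular value $\tau$
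$$\Phi^\tau_{g,d}(\alpha_1,\dots,\alpha_n)=\Res\int_X\varepsilon_{<\tau}\star\sS^{d}\star\sK^{g}\star\alpha_1\star\dots\star\alpha_n .$$
\end{theorem}

Theorem \ref{thm:rank} follows from this formula. If the rank were finite, $\varepsilon_{<\tau}$ would be meromorphic in $u$. The Seidel element would then have a determinant on the image of $\varepsilon_{<\tau}$ with neither zeros nor poles. We will see that this determinant has negative degree in $u$.

\subsection{}
Here is the simplest example. Take $X=\PP^1$ with the action of weight one, $g=0$ and $d=0$. A section of class $k[\PP^1]$ is given by two binary forms of degree $k$, up to a common scalar, and it is stable when neither form is zero. So the moduli space maps birationally onto $\PP^k\times\PP^k$, and $u$ is the difference of the two hyperplane classes. The invariant with insertion $u^{2k}$ is therefore $(-1)^k\binom{2k}{k}$.

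On the other hand, let $x=c_1^T(\PP^1)$ and let $Q$ be the Novikov variable of a line. Then $x\star x=u^2+4Q$ and $\varepsilon_{<\tau}=\frac12\big(1+x/\sqrt{u^2+4Q}\big)$. Hence
$$\int_X\varepsilon_{<\tau}=\frac1{\sqrt{u^2+4Q}}=\sum_{k\ge0}(-1)^k\binom{2k}{k}\frac{Q^k}{u^{2k+1}},$$
in agreement with Theorem \ref{thm:formula}. The rank is infinite because this function is not rational.

\subsection{Earlier work, and what is not proved here}
For a fixed curve and projective $X$, Gonz\'alez and Woodward \cite{GW} defined the invariants algebraically and proved a wall-crossing formula. Their fixed point contributions are the model for our wall terms. Frenkel, Teleman and Tolland \cite{FTT} used line bundles on curves with rational bridges to define $K$-theoretic invariants of $[\mathrm{pt}/\CC^*]$ over $\oM_{g,n}$. The properties of the virtual class in Section \ref{s:sections} are proved by the method of Behrend \cite{B}. The link between fixed components and quantum idempotents is familiar from the work of Givental \cite{Gi}, and $\sS$ is the element of Seidel \cite{Se} in its equivariant form (see \cite{Ir}).

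Theories with finitely many states do appear when the area is infinite. This happens in the adiabatic limit \cite{GS,W} and on surfaces with cylindrical ends \cite{TX}. There is no conflict with Theorem \ref{thm:rank}. In the adiabatic limit all degrees occur at the same level, and summing Theorem \ref{thm:formula} over $d$ formally imposes the relation $\sS=1$. With finite area each degree has its own level.

We fall short of the program of \cite{MT} in two respects. First, we treat projective targets, not arbitrary symplectic ones. Second, over nodal curves our moduli space is not theirs: holonomy and chains of gradient lines are replaced by line bundles of degree one on rational bridges. We do not construct a virtual class on their space. Theorems \ref{thm:rank} and \ref{thm:formula} concern smooth curves only, so the second point does not affect them.

\subsection{Contents}
Section \ref{s:sections} sets up moduli spaces of sections over an arbitrary family of nodal curves with a line bundle. Section \ref{s:walls} defines the wall terms of such a family and relates them to integrals over a quotient. In Section \ref{s:jacobians} we take the family to be a compactified universal Jacobian and prove Theorem \ref{thm:classes}. The gluing theorem is proved in Section \ref{s:main}. Sections \ref{s:fixed} and \ref{s:rank} contain the proofs of Theorems \ref{thm:formula} and \ref{thm:rank}.

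\subsection{Notation}
The variety $X$ is connected, and $\cA$ is an ample $T$-linearized line bundle on it. The K\"ahler form is $S^1$-invariant and lies in $2\pi c_1(\cA)$. We normalize $H$ so that $T$ acts on $\cA|_F$ with weight $-H(F)$, for each fixed component $F$. Then $H(r\cdot x)$ is nondecreasing in $r>0$. The moment map of \cite{MT} is $-iH$.

The normal bundle of $F$ splits into weight spaces $N_{F,w}$, and we put
$$m_F=\sum_w w\operatorname{rank}N_{F,w},\qquad r_F=\dim H^{\even}(F).$$

Coefficients are rational, $u$ is the Euler class of the representation of weight one, and $\la\alpha,\beta\ra=\int_X\alpha\beta$. Restriction identifies $\cH$ with $\bigoplus_FH^*(F)[u^{\pm1}]$. Classes $B$ belong to $H_2^T(X;\ZZ)$ modulo torsion. Their degree is $d(B)=\int_Bu$, and their energy is $E(B)=\int_Bc_1^T(\cA)\in\ZZ$. Koszul signs arising from odd classes are understood.

\section{Stable sections over families of nodal curves}\label{s:sections}

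\subsection{Families}
By a {\bf family} $\bS=(S,\cC,x_1,\dots,x_n,L,V)$ we mean the following data:
\begin{enumerate}
\item a smooth Deligne--Mumford stack $S$ of finite type;
\item a family $\cC\to S$ of connected nodal curves of genus $g$, with disjoint sections $x_i$ through the smooth locus (the curves need not be stable);
\item a line bundle $L$ on $\cC$;
\item a $\QQ$-line bundle $V$ on $\cC$ whose degree on every irreducible component of every fibre is nonnegative.
\end{enumerate}
We call the degree of $V$ on a component its {\bf area}. Let $Y=L^\times\times_TX\to\cC$ be the bundle with fibre $X$ associated to $L$. We keep the name $\cA$ for the induced line bundle on $Y$.

A {\bf modification} of a fibre $\cC_s$ is a map $\rho:C'\to\cC_s$ of marked nodal curves which contracts finitely many trees of rational curves and is an isomorphism elsewhere. The contracted components are the {\bf bubbles}, and the others are the {\bf principal components}.

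A {\bf stable section} is a modification together with a lift $\phi:C'\to Y$ of $\rho$, such that every bubble on which $\phi$ is constant has at least three special points. It defines a map $C'\to[X/T]$, and hence a class $B$. Let $\cM_B(\bS)$ be the stack of stable sections of class $B$.

\begin{lemma}\label{lem:proper}
The stack $\cM_B(\bS)$ is Deligne--Mumford and proper over $S$. For each $K$ it is nonempty for only finitely many $B$ with $E(B)\le K$.
\end{lemma}

\begin{proof}
Work \'etale locally on $S$, and choose a line bundle $V_0$ on $\cC$ such that $\cA\otimes V_0$ is ample on $Y$ relative to $S$. A stable section is a stable map to a fibre of $Y\to S$, of degree $E(B)+\deg V_0$. Stable maps of bounded degree form a proper Deligne--Mumford stack over $S$ \cite{BM}.

Among them, stable sections are those whose projection to $\cC$ stabilizes to the identity map of the marked curve $\cC_s$. This is a closed condition, because the identity maps form a section of the separated stack of stable maps to $\cC/S$.
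\end{proof}

The group $T$ acts on $Y$ through $X$. So it acts on $\cM_B(\bS)$, and the projection $p$ to $S$ is invariant. A point of $[\cM_B(\bS)/T]$ over a scheme $S'\to S$ is a line bundle $M$ on $S'$ together with a stable section for $L\otimes M$, and $u=c_1(M)$. Evaluation at the marked points gives maps $\ev_i:[\cM_B(\bS)/T]\to[X/T]$, with
\begin{equation}\label{eq:evu}
\ev_i^*u=u+p^*c_1(x_i^*L).
\end{equation}

\subsection{The virtual class}
Let $\fM(\bS)$ be the Artin stack of all modifications of fibres of $\cC$.

\begin{lemma}\label{lem:flat}
The map $\fM(\bS)\to S$ is flat. The open substack on which $\rho$ is an isomorphism is dense, and it is isomorphic to $S$.
\end{lemma}

\begin{proof}
Given a modification, choose $k$ more points on $\cC_s$ which make it stable and over which $\rho$ is an isomorphism. Extend them to sections near $s$. Near the given point, $\fM(\bS)$ is then an open substack of $S\times_{\oM_{g,n+k}}\fM_{g,n+k}$, where $\fM_{g,n+k}$ is the stack of prestable curves. The stabilization map $\fM_{g,n+k}\to\oM_{g,n+k}$ is flat \cite[Proposition 3]{B}.

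For density, note that a modification can be deformed to an isomorphism with $\cC_s$ kept fixed. It suffices to smooth all the nodes of $C'$ except one on the chain lying over each node of $\cC_s$.
\end{proof}

The stack $\cM_B(\bS)$ is open in the stack of sections of the smooth map $\rho^*Y\to C'$ over $\fM(\bS)$. It therefore has the $T$-equivariant relative perfect obstruction theory $(R\pi_*\phi^*T_{Y/\cC})^\vee$, where $\pi$ is the universal curve; see \cite{BF} and \cite[Appendix A]{CJW}. Since $\fM(\bS)$ has pure dimension, we obtain an equivariant virtual class $[\cM_B(\bS)]^{\vir}$.

We say that $\bS$ is {\bf glued} from $\widetilde\bS$ in the following situation. The curve $\cC$ is obtained from $\widetilde\cC\to S$ by identifying two additional markings $y,y'$. The bundles on $\widetilde\cC$ are the pullbacks of $L$ and $V$. Finally, $L$ is trivialized along the resulting node. We consider two cases:
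\begin{enumerate}
\item[(a)] $S=S_1\times S_2$ and $\widetilde\bS$ is the disjoint union of two families $\bS_1$ and $\bS_2$;
\item[(b)] the fibres of $\widetilde\cC$ are connected.
\end{enumerate}
In case (a) we define $\cM_B(\widetilde\bS)$ as the union of the products $\cM_{B_1}(\bS_1)\times\cM_{B_2}(\bS_2)$ over $B_1+B_2=B$. Its virtual class is the product class \cite[Proposition 7.4]{BF}.

In both cases evaluation at $y,y'$ is an equivariant map $\cM_B(\widetilde\bS)\to X\times X$. Let $\cM^\Delta$ be the preimage of the diagonal $\Delta$, and let $\psi:\cM^\Delta\to\cM_B(\bS)$ be the map which joins the two points.

\begin{proposition}\label{prop:vir}
The following hold in equivariant Chow groups.
\begin{enumerate}
\item If $f:S'\to S$ is a morphism of smooth stacks, then $f^![\cM_B(\bS)]^{\vir}=[\cM_B(f^*\bS)]^{\vir}$.
\item If $\bS$ is glued from $\widetilde\bS$, then $[\cM_B(\bS)]^{\vir}=\psi_*\Delta^![\cM_B(\widetilde\bS)]^{\vir}$.
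\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flat} we have $f^![\fM(\bS)]=[\fM(f^*\bS)]$. The obstruction theory is compatible with base change, so (1) follows from \cite[Proposition 7.2]{BF}.

For (2), consider the gluing map $\fM(\widetilde\bS)\to\fM(\bS)$. A preimage of a modification is the choice of a node on the chain which joins the two branches of the distinguished node. So the map is finite and representable, and by Lemma \ref{lem:flat} it is birational.

Its pullback to $\cM_B(\bS)$ is $\psi$. Give $\cM^\Delta$ the obstruction theory pulled back from $\cM_B(\bS)$. Costello's pushforward formula for proper birational maps (\cite[Theorem 5.0.1]{Co}, see also \cite{HW}) gives $\psi_*[\cM^\Delta]^{\vir}=[\cM_B(\bS)]^{\vir}$.

It remains to compare $\cM^\Delta$ with $\cM_B(\widetilde\bS)$. The normalization sequence at the chosen node gives a triangle
$$R\pi_*\phi^*T_{Y/\cC}\to R\widetilde\pi_*\widetilde\phi^*T_{Y/\cC}\to\ev_y^*TX .$$
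This is the compatibility of obstruction theories needed in \cite[Proposition 7.5]{BF}, as in the cutting of edges in \cite{B}. Hence $[\cM^\Delta]^{\vir}=\Delta^![\cM_B(\widetilde\bS)]^{\vir}$.

All the constructions are equivariant, and the same arguments apply to the finite dimensional approximations of the Borel construction.
\end{proof}

\section{Wall terms}\label{s:walls}

In this section we fix $\bS$ and $B$, and we write $\cM=\cM_B(\bS)$.

\subsection{The height of a fixed section}
Suppose that a stable section is fixed by $T$. Automorphisms of a modification are trivial on principal components. So each principal component $C_\nu$ is sent into a fixed component $F_\nu$. Define the {\bf height} of the section to be
$$t=\sum_\nu\deg(V|_{C_\nu})\,H(F_\nu).$$
This is the integral of $H(\phi)$ against any area form with the prescribed areas.

Let $\lambda$ be the Deligne pairing of $\phi^*\cA$ and $\rho^*V$ along the universal curve. It is an equivariant $\QQ$-line bundle on $\cM$, whose first Chern class is $\pi_*(c_1(\phi^*\cA)c_1(\rho^*V))$.

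\begin{lemma}\label{lem:height}
The weight of $\lambda$ at a fixed point of height $t$ is $-t$. In particular the height is locally constant on the fixed locus. Moreover, $\lambda$ is nef on the fibres of $p:\cM\to S$.
\end{lemma}

\begin{proof}
The weight is the coefficient of $u$ in $\int_{C'}c_1^T(\phi^*\cA)\,c_1^T(\rho^*V)$. Bubbles do not contribute, since $\rho^*V$ is equivariantly trivial on them. A principal component contributes $-H(F_\nu)\deg(V|_{C_\nu})$.

Now take a complete curve in the fibre over $s$, and let $\Sigma$ be the total space of the universal curve over it. Choose $V_0$ as in Lemma \ref{lem:proper}. The classes $\phi^*\cA+\rho^*V_0$ and $\rho^*V$ are nef on $\Sigma$, so their product is nonnegative. We also have $\rho^*V_0\cdot\rho^*V=0$, because both factors come from the curve $\cC_s$. Thus $\deg\lambda=\phi^*\cA\cdot\rho^*V\ge0$.
\end{proof}

Let $\cM^t$ be the locus of fixed points of height $t$. By the localization theorem \cite[Theorem 5.3.5]{Kr}, after inverting $u$ the equivariant Chow group of $\cM$ is the direct sum of those of the $\cM^t$. So we can write uniquely
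$$[\cM]^{\vir}=\sum_t[\cM]_t,$$
with $[\cM]_t$ supported on $\cM^t$.

The class $c_1(x_i^*L)$ is nilpotent, so by (\ref{eq:evu}) inverting $u$ also inverts $\ev_i^*u$. For $\alpha_1,\dots,\alpha_n\in\cH$ we may therefore define
\begin{align*}
\Psi^t_B(\bS;\alpha)&=p_*\Big(\prod_i\ev_i^*\alpha_i\cap[\cM]_t\Big)\in H^*(S)[u^{\pm1}],\\
W^t_B(\bS;\alpha)&=\Res\Psi^t_B(\bS;\alpha)\in H^*(S).
\end{align*}
Here we identify the Borel--Moore homology of $S$ with its cohomology. If all the $\alpha_i$ lie in $H_T$, then $\sum_t\Psi^t_B$ is a polynomial in $u$.

\begin{lemma}\label{lem:twist}
The class $W^t_B(\bS;\alpha)$ does not change if $L$ is tensored with a line bundle $N$ pulled back from $S$.
\end{lemma}

\begin{proof}
Replacing $(L,M)$ by $(L\otimes N,M\otimes N^{-1})$ identifies the two quotient stacks $[\cM/T]$. It respects obstruction theories, evaluation maps and heights. It covers the automorphism of $S\times BT$ which shifts $u$ by $c_1(N)$, so $\Psi^t_B$ changes by this shift.

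The shift is nilpotent, and derivatives of Laurent polynomials have no residue. By Taylor's formula the residue is unchanged.
\end{proof}

\begin{proposition}\label{prop:glue}
The classes $\Psi^t_B$ commute with pullback along morphisms of smooth bases. If $\bS$ is glued from $\widetilde\bS$, then in case (a)
$$\Psi^t_B(\bS;\alpha_I,\alpha_J)=\sum_{\substack{B_1+B_2=B\\t_1+t_2=t}}\sum_k\Psi^{t_1}_{B_1}(\bS_1;\alpha_I,\gamma_k)\times\Psi^{t_2}_{B_2}(\bS_2;\gamma^k,\alpha_J),$$
and in case (b)
$$\Psi^t_B(\bS;\alpha)=\sum_k\Psi^t_B(\widetilde\bS;\alpha,\gamma_k,\gamma^k).$$
\end{proposition}

\begin{proof}
The operations $f^!$, $\Delta^!$ and $\psi_*$ respect supports. Base change and gluing do not alter principal components, so they preserve heights, and heights add under products. By the uniqueness of the decomposition, the two identities of Proposition \ref{prop:vir} hold for each $[\cM]_t$ separately.

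Now cap with the evaluation classes and push forward. For the gluing formulas, use that $\Delta^!$ followed by the inclusion of $\cM^\Delta$ is the cap product with $\sum_k\ev_y^*\gamma_k\,\ev_{y'}^*\gamma^k$.
\end{proof}

\subsection{The quotient}
For $m\in\cM$, let $m_0$ and $m_\infty$ be the limits of $r\cdot m$ as $r$ tends to $0$ and to $\infty$. Suppose that $\tau$ is not the height of any fixed point. We say that $m$ is {\bf $\tau$-stable} if
$$t(m_0)<\tau<t(m_\infty).$$
Let $\cN^\tau_B(\bS)$ be the quotient of the $\tau$-stable locus by $T$. The equivariant virtual class of $\cM$ restricts to a virtual class on this quotient.

\begin{proposition}\label{prop:quotient}
The stack $\cN^\tau_B(\bS)$ is Deligne--Mumford and proper over $S$. For $\alpha_i\in H_T$ we have
$$p_*\Big(\prod_i\ev_i^*\alpha_i\cap[\cN^\tau_B(\bS)]^{\vir}\Big)=\sum_{t<\tau}W^t_B(\bS;\alpha).$$
\end{proposition}

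\begin{proof}
We use a symplectic cut, as in the usual proof of Kalkman's formula \cite{Ka,Le}. We may assume that $\tau$ is rational.

\'Etale locally on $S$, the coarse space of $\cM$ has a relatively ample linearized line bundle $\mathcal B$. By Lemma \ref{lem:height}, $\lambda+\epsilon\mathcal B$ is relatively ample for every rational $\epsilon>0$. Shift its linearization by the rational character $\tau$. For small $\epsilon$, its weight at a fixed point of height $t$ has the sign of $\tau-t$.

By the Hilbert--Mumford criterion, semistability, stability and $\tau$-stability all coincide. Geometric invariant theory gives the first assertion.

Let now $T$ act on $\cM\times\CC$, with weight one on $\CC$, and use the same linearization. A point $(m,z)$ is semistable if and only if it is stable. This happens exactly when $t(m_0)<\tau$ and either $z\ne0$ or $t(m_\infty)>\tau$. The quotient $\mathcal Z$ is again a Deligne--Mumford stack which is proper over $S$. It inherits a virtual class from $[\cM]^{\vir}\times[\CC]$, and it inherits the classes $\ev_i^*\alpha_i$.

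Let a second torus $T'$, with equivariant parameter $u'$, act on $z$ with weight $-1$. The open set $\{z\neq0\}\subset\mathcal Z$ is isomorphic to $\{m\in\cM\mid t(m_0)<\tau\}$, with $T'$ acting as $T$. Its fixed loci are the $\cM^t$ with $t<\tau$. They contribute $\sum_{t<\tau}\Psi^t_B$, evaluated at $u'$, to the $T'$-equivariant pushforward to $S$.

The remaining fixed locus is the divisor $\{z=0\}=\cN^\tau_B(\bS)$. The virtual class of $\mathcal Z$ restricts to its virtual class, and the classes $\ev_i^*\alpha_i$ restrict to classes independent of $u'$. Its normal bundle has Euler class $u-u'$, where $u$ is now a nilpotent class on the quotient. The coefficient of $1/u'$ in $1/(u-u')$ is $-1$.

The total pushforward is a polynomial in $u'$. Taking the coefficient of $1/u'$ gives the formula.
\end{proof}

\section{Twisted holomorphic maps and compactified Jacobians}\label{s:jacobians}

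\subsection{Stability conditions and areas}\label{ss:stability}
Fix $g$, $n\ge1$ and $d$, with $2g-2+n>0$. A marked nodal curve is {\bf quasistable} if it is obtained from a stable curve by replacing some nodes with a single rational component, which we call a bridge. For a subcurve $Z$, let $k_Z$ be the number of nodes at which $Z$ meets its complement. Let $\omega^{\log}$ be the dualizing sheaf twisted by the marked points.

Take rational numbers $\theta=(\theta_0,\dots,\theta_n)$ with $\theta_0(2g-2+n)+\sum_{i\geq1}\theta_i=d$, and put
$$\theta(Z)=\theta_0\deg(\omega^{\log}|_Z)+\sum_{x_i\in Z}\theta_i .$$
We say that $\theta$ is {\bf generic} if $\theta(Z)+k_Z/2\notin\ZZ$ for every nonempty proper subcurve $Z$ of every stable curve. Such a $Z$ satisfies $0<\deg(\omega^{\log}|_Z)<2g-2+n$. Hence genericity only removes a locally finite union of hyperplanes.

A line bundle of degree $d$ on a quasistable curve is {\bf $\theta$-stable} if it has degree one on each bridge and
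\begin{equation}\label{eq:stab}
|\deg(L|_Z)-\theta(Z)|\le k_Z/2
\end{equation}
for every subcurve $Z$. We use the following result, which goes back to Caporaso and Esteves. It is due in this generality to Melo \cite{Me} and Kass and Pagani \cite{KP}; see \cite[Section 4]{HMPPS} for the formulation in terms of quasistable curves.

\begin{theorem}\label{thm:jac}
For generic $\theta$, the quasistable curves with a $\theta$-stable line bundle trivialized at $x_1$ form a smooth proper Deligne--Mumford stack $\oJ^\theta$. It is an open substack of the relative Picard stack of prestable curves, rigidified at $x_1$.
\end{theorem}

Take also nonnegative rational numbers $a=(a_0,\dots,a_n)$, and put
$$V=a_0\,\omega^{\log}+\sum_{i\geq1}a_i\,x_i .$$
With the universal curve and the universal line bundle this makes $\oJ^\theta$ into a family $\mathbf J$. Let $\varpi:\oJ^\theta\to\oM_{g,n}$ be the projection. For $d(B)=d$ define
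$$W^t_{g,n,B}(\alpha)=\varpi_*W^t_B(\mathbf J;\alpha).$$
When the total area is $1$, put $\cN^\tau_{g,n,B}=\cN^\tau_B(\mathbf J)$. Let $\Phi^\tau_{g,n,B}(\alpha)$ be the pushforward to $\oM_{g,n}$ of $\prod\ev_i^*\alpha_i\cap[\cN^\tau_{g,n,B}]^{\vir}$.

\subsection{Proof of Theorem \ref{thm:classes}}
There are finitely many topological types of stable curves, so the possible heights form a finite set. For $\tau$ outside this set, Proposition \ref{prop:quotient} and Theorem \ref{thm:jac} give everything except the description of the points over a smooth curve $C$.

Over $C$ the fibre of $\varpi$ is $\Pic^d(C)$. A point of $\cN^\tau_{g,n,B}$ is then an isomorphism class of a line bundle $L$ with a section $\phi$ over $C$, together with trees of bubbles. The heights of $m_0$ and $m_\infty$ are the limits $H_-$ and $H_+$ of $H(r\cdot\phi(z))$ as $r\to0$ and $r\to\infty$, for a general point $z\in C$.

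We now use the Hitchin--Kobayashi correspondence of Mundet i Riera \cite{M2}, which for the circle reads as follows. Suppose that $\phi$ does not take values in the fixed set. Then $L$ has a Hermitian metric solving (\ref{eq:vortex}) if and only if $H_-<c-2\pi d<H_+$, and this metric is unique.

A section with values in a fixed component $F$ is not $\tau$-stable. It does not solve (\ref{eq:vortex}) either, since $H(F)\neq\tau$. This finishes the proof. \qed

\medskip

Over $M_{g,n}$ neither the family nor the heights depend on $\theta$ or on $a$. So the restriction of $\Phi^\tau_{g,n,B}$ to $M_{g,n}$ is independent of these choices. For $a=(0,1,0,\dots,0)$ the heights are critical values of $H$, so every regular value $\tau$ is allowed.

The component of $\Phi^\tau_{g,n,B}$ in $H^0(\oM_{g,n})$ is the invariant of a fixed smooth curve with fixed marked points. The series $\Phi^\tau_{g,d}$ of the introduction is the sum of these numbers, with weights $q^{E(B)}$, over all $B$ of degree $d$.

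\section{Main theorem: gluing}\label{s:main}

\subsection{Induced data}
Let $\xi$ be a gluing map as in Theorem \ref{thm:gluing}, and let $C=C_1\cup C_2$ be a curve in its image. By genericity there is a unique integer $d_1$ such that $\delta=d_1-\theta(C_1)$ satisfies $|\delta|<1/2$. Put $d_2=d-d_1$.

Define $\theta^{(1)}$ on $C_1$ by keeping $\theta_0$ and the $\theta_i$ with $i\in I$, and giving weight $\delta$ to the point $*$. Define $\theta^{(2)}$ in the same way, with weight $-\delta$. These conditions have degrees $d_1$ and $d_2$. They are generic, because any subcurve of $C_i$ or its complement avoids $*$. The areas are induced by keeping $a_0$ and the $a_i$, and putting $a_*=0$.

For the map $\xi_{\irr}:\oM_{g-1,n+2}\to\oM_{g,n}$, let $S_{\irr}$ be the stack of points of $\oJ^\theta$ together with a nonseparating node of the quasistable curve and an ordering of its branches. It is smooth. Normalizing the node gives a family $\widetilde\bS_{\irr}$ of curves of genus $g-1$ over it, and a map $\varpi_{\irr}:S_{\irr}\to\oM_{g-1,n+2}$.

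\begin{theorem}\label{thm:main}
The formula of Theorem \ref{thm:gluing} holds, with $d(B_i)=d_i$ and with the data just defined. Furthermore,
$$\xi_{\irr}^*W^t_{g,n,B}(\alpha)=\sum_k(\varpi_{\irr})_*W^t_B(\widetilde\bS_{\irr};\alpha,\gamma_k,\gamma^k).$$
\end{theorem}

In the second formula the line bundle on the normalization comes with an identification of its fibres at the two branches. The identifications form a copy of $\CC^*$, which the bridges compactify to $\PP^1$. This sphere takes the place of the holonomy and the gluing data of \cite{MT}.

\subsection{The boundary of the Jacobian}

\begin{lemma}\label{lem:boundary}
The map $\varpi$ is transverse to $\xi$, and the fibre product is $\oJ^{\theta^{(1)}}\times\oJ^{\theta^{(2)}}$.
\end{lemma}

\begin{proof}
Suppose that a $\theta$-stable bundle had a bridge over the separating node. Then (\ref{eq:stab}), applied to the two sides, would force the degrees $d_1$ and $d_2$ on them. The total degree would be $d+1$. So there is no bridge.

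It follows that the smoothing parameter of the node is a coordinate on $\oJ^\theta$, which gives transversality. It also follows that $L$ has degrees $d_1$ and $d_2$ on the two sides. Giving $L$, rigidified at the node, is the same as giving its two restrictions.

It remains to compare the stability conditions. Let $Z=Z_1\cup Z_2$ with $Z_i\subset C_i$. Put $e=1$ if exactly one of the $Z_i$ contains $*$, and $e=0$ otherwise. Then $k_Z=k_{Z_1}+k_{Z_2}+e$, and
$$\deg(L|_Z)-\theta(Z)=\sum_{i=1,2}\big(\deg(L|_{Z_i})-\theta^{(i)}(Z_i)\big)\pm e\delta .$$
Since $|\delta|<1/2$, stability of the restrictions implies stability of $L$.

Conversely, (\ref{eq:stab}) for $L$ contains the inequality for every subcurve of $C_i$ which avoids $*$. The other subcurves of $C_i$ are complements of these, and they give the same inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:boundary} and base change, $\xi^*W^t_{g,n,B}$ is the pushforward of the wall term of the family induced on $\oJ^{\theta^{(1)}}\times\oJ^{\theta^{(2)}}$. By Lemma \ref{lem:twist} we may assume that $L$ is trivial along the node. The family is then glued from the two universal families $\mathbf J_1$ and $\mathbf J_2$, each with its line bundle trivialized at $*$. So Proposition \ref{prop:glue} applies.

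For any two Laurent polynomials we have
$$\Res(fg)=\sum_{j\in\ZZ}\Res(u^jf)\,\Res(u^{-1-j}g),$$
and the sum is finite. By (\ref{eq:evu}), multiplying $\Psi^{t_i}_{B_i}(\mathbf J_i;\,\cdot\,)$ by a power of $u$ is the same as multiplying the insertion at $*$ by that power. This gives the formula of Theorem \ref{thm:gluing}. The sum over $B_1$ and $B_2$ is finite by Lemma \ref{lem:proper}.

Consider now the fibre product of $\varpi$ and $\xi_{\irr}$. Where there is no bridge over the distinguished node, it is cut out in $\oJ^\theta$ by the smoothing parameter of that node. Where there is a bridge, it is cut out by the product of the smoothing parameters of the two nodes of the bridge. So it is locally a reduced divisor with at most two smooth branches, and its normalization is $S_{\irr}$.

It follows that $\xi_{\irr}^*\varpi_*w=(\varpi_{\irr})_*(w|_{S_{\irr}})$ for every $w\in H^*(\oJ^\theta)$. Trivialize $L$ along the chosen node using Lemma \ref{lem:twist}, and apply case (b) of Proposition \ref{prop:glue}. \qed

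\section{Quantum idempotents and the invariants of a fixed curve}\label{s:fixed}

\subsection{Spheres with three marked points}
We use formal series $\sum_Bc_BQ^B$ which involve finitely many degrees $d(B)$, and finitely many $B$ with energy below any given bound. Let $R$ and $\widehat R$ be the spaces of such series with coefficients in $H_T$ and in $\cH$ respectively. Both are rings under $\star$.

When the base $S$ is a point, $\Psi^t_B$ is $\QQ[u^{\pm1}]$-multilinear by (\ref{eq:evu}). Take $\PP^1$ with three marked points, $L=\cO(d)$ and area $1$. For each critical value $h$ of $H$, define a product on $\widehat R$ by
$$\la\alpha\circ_{d,h}\beta,\gamma\ra=\sum_BQ^B\,\Psi^h_B(\alpha,\beta,\gamma).$$
The right hand side is graded symmetric in its three arguments.

For $d=0$ the stack $\cM_B$ is $\oM_{0,3}(X,B)$, with its usual obstruction theory. Hence $\sum_h\circ_{0,h}=\star$. Put
$$\sigma_{d,h}=1\circ_{d,h}1,\qquad\varepsilon_h=\sigma_{0,h},\qquad\sS_d=\sum_h\sigma_{d,h}.$$
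These elements are even. The element $\sS_d$ lies in $R$, because the sum over all heights involves no localization. By definition $\sS=\sS_1$ is the Seidel element.

\begin{proposition}\label{prop:idem}
The $\varepsilon_h$ are orthogonal idempotents with sum $1$. The element $\sS$ is invertible in $R$, and $\sS_d=\sS^d$. Finally,
$$\alpha\circ_{d,h}\beta=\varepsilon_h\star\sS^d\star\alpha\star\beta .$$
\end{proposition}

\begin{proof}
Consider the universal curve over $\oM_{0,4}$, with $L=\cO(dx_1+d'x_2)$ and $V=x_1+rx_2$. Take the integer $r$ so large that $h+rh'$ determines the pair of critical values $(h,h')$. By Proposition \ref{prop:glue}, $\Psi^t_B$ has the same restriction to every point of $\oM_{0,4}$.

At the boundary point $(13|24)$ the components have degrees $d$ and $d'$, and areas $1$ and $r$. At the point $(12|34)$ they have degrees $d+d'$ and $0$, and areas $1+r$ and $0$. At the second point only heights of the form $(1+r)h$ occur. Comparing the terms of height $h+rh'$ gives
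\begin{equation}\label{eq:wdvv}
\la\alpha_1\circ_{d,h}\alpha_3,\ \alpha_2\circ_{d',h'}\alpha_4\ra
=\delta_{hh'}\,\la\alpha_1\circ_{d+d',h}\alpha_2,\ \alpha_3\star\alpha_4\ra .
\end{equation}

Put $d'=0$ and $\alpha_2=1$, and sum over $h'$. We get
$$\la\alpha_1\circ_{d,h}\alpha_3,\alpha_4\ra=\la\alpha_1\circ_{d,h}1,\alpha_3\star\alpha_4\ra .$$
Taking $\alpha_1=1$ shows that $1\circ_{d,h}\alpha=\sigma_{d,h}\star\alpha$. The same identity then gives $\alpha\circ_{d,h}\beta=\sigma_{d,h}\star\alpha\star\beta$.

Now (\ref{eq:wdvv}) says that $\sigma_{d,h}\star\sigma_{d',h'}=\delta_{hh'}\,\sigma_{d+d',h}$. Since $\sum_h\varepsilon_h=1\star1=1$, all the assertions follow.
\end{proof}

Define $\varepsilon_{<\tau}=\sum_{h<\tau}\varepsilon_h$. The next lemma shows that this is the idempotent described in the introduction.

\begin{lemma}\label{lem:leading}
After substituting $Q^B=q^{E(B)}$ we have
$$\sigma_{d,h}=q^{-dh}\Big(\sum_{H(F)=h}\ \prod_we_T(N_{F,w})^{-dw}+O(q)\Big),$$
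where the term indexed by $F$ lies in the summand $H^*(F)[u^{\pm1}]$ of $\cH$.
\end{lemma}

\begin{proof}
The principal component of a fixed section of height $h$ takes values in some $F$ with $H(F)=h$. Its energy is $-dh$ plus the degree of a map $\PP^1\to F$. Bubbles have nonnegative energy. Each tree of bubbles carries at most one marked point, so by stability it contains a nonconstant bubble.

Thus the energy is at least $-dh$, with equality only for constant sections without bubbles. These form a copy of $F$, whose virtual normal bundle is
$$\sum_wN_{F,w}\otimes\chi(\PP^1,\cO(dw)).$$
By the virtual localization formula \cite{GP}, the contribution of $F$ to $\la\sigma_{d,h},\gamma\ra$ is
$$\int_F\gamma\,\prod_we_T(N_{F,w})^{-dw-1}.$$
By the ordinary localization formula, this is the pairing of $\gamma$ with the stated term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
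Let $\mathbf E$ be the constant family over $\Pic^0(E_0)$ of an elliptic curve $E_0$, marked at the origin. Give it the Poincar\'e bundle, trivialized along the marking, and area $0$. Define $\sK\in R$ by
$$\la\sK,\gamma\ra=\sum_BQ^B\int_{\Pic^0(E_0)}\Psi^0_B(\mathbf E;\gamma).$$
This makes sense because the right hand side is $\QQ[u]$-linear in $\gamma$ and polynomial in $u$.

We have to compute the component in $H^0(\oM_{g,n})$ of $\sum_{h<\tau}W^h_{g,n,B}$. We are free to choose $\theta$, $a$ and the point of $\oM_{g,n}$. Take $a=(0,1,0,\dots,0)$, and take a generic $\theta$ close to $(0,d,0,\dots,0)$. For the point, take a tree of spheres with three special points each, carrying the $n$ markings and $g$ copies of $E_0$ as tails.

By Lemma \ref{lem:boundary} the fibre of $\varpi$ over this curve is $\Pic^0(E_0)^g$. The sphere containing $x_1$ has degree $d$ and area $1$. All other components have degree $0$ and area $0$.

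The line bundle is constant on the rational part, so it can be trivialized at all the nodes at once. Hence the family is glued from spheres and from $g$ copies of $\mathbf E$. Apply Proposition \ref{prop:glue} at each node, and then Proposition \ref{prop:idem}. We obtain
$$\sum_BQ^B\int_{\Pic^0(E_0)^g}\Psi^h_B(\alpha_1,\dots,\alpha_n)
=\int_X\varepsilon_h\star\sS^d\star\sK^g\star\alpha_1\star\dots\star\alpha_n .$$
Take residues and sum over $h<\tau$. This proves the formula with the variables $Q^B$. The statement in the introduction is the specialization $Q^B=q^{E(B)}$. \qed

\section{The invariants have infinite rank}\label{s:rank}

\subsection{The sum of the weights below a level}

\begin{lemma}\label{lem:positive}
If $\tau$ is a regular value with $\min H<\tau<\max H$, then
$$\sum_{H(F)<\tau}m_F\,r_F>0 .$$
\end{lemma}

\begin{proof}
For $\zeta\in S^1$ let $X^\zeta$ be its fixed set, and let $X^\zeta_\tau$ be the reduced space of $X^\zeta$ at the level $\tau$. Let $n^\pm_F(\zeta)$ be the number of positive and of negative normal weights $w$ of $F$ which satisfy $\zeta^w=1$, counted with multiplicity.

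Let $P_F(s)=\sum_j b_{2j}(F)s^j$. The even Poincar\'e polynomial of $X^\zeta_\tau$ is given by Kirwan's formula \cite{Ki}:
$$\sum_{H(F)<\tau}P_F(s)\,\frac{s^{n_F^-(\zeta)}-s^{n_F^+(\zeta)}}{1-s}.$$
Indeed, the functions $H$ and $-H$ are equivariantly perfect, and they compute the cohomology of the set $\{H\le\tau\}$ and its cohomology relative to the boundary. The restriction to the boundary is onto, so the formula is the difference of the two series.

At $s=1$ we get
$$\dim H^{\even}(X^\zeta_\tau)=\sum_{H(F)<\tau}r_F\,\big(n_F^+(\zeta)-n_F^-(\zeta)\big).$$
Now sum over $\zeta$. A weight $w$ is counted for exactly $|w|$ values of $\zeta$, so the right hand side adds up to $\sum m_Fr_F$. On the left every term is nonnegative, and the term $\zeta=1$ is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}
We substitute $Q^B=q^{E(B)}$ throughout. Put
$$\Lambda=\QQ[u]((q))\ \subset\ \widehat\Lambda=\QQ[u^{\pm1}]((q)).$$
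Both rings are domains. The ring $\Lambda$ is a localization of the regular ring $\QQ[u][[q]]$, so it is integrally closed. The leading coefficient in $q$ of a unit of $\Lambda$ is a unit of $\QQ[u]$, hence a nonzero constant.

After the substitution, $R=H_T((q))$ is a free $\Lambda$-module of finite rank, and $\widehat R=R\otimes_\Lambda\widehat\Lambda$. Write $\varepsilon=\varepsilon_{<\tau}$. Let $D\in\widehat\Lambda$ be the determinant of multiplication by $\sS$ on $\varepsilon\star\widehat R^{\even}$.

We first compute the leading coefficient of $D$. The element $\varepsilon_h$ is an idempotent of the ring $\cH^{\even}[[q]]$. By Lemma \ref{lem:leading}, its image is, modulo $q$, the free $\QQ[u^{\pm1}]$-module
$$\bigoplus_{H(F)=h}H^{\even}(F)[u^{\pm1}].$$
Lifting a basis, we see that the image is free over $\QQ[u^{\pm1}][[q]]$.

On this image $\sS$ acts as $\sigma_{1,h}$. By Lemma \ref{lem:leading} again, $q^h\sigma_{1,h}$ acts modulo $q$ on the summand of $F$ as a nonzero multiple of $u^{-m_F}$ times a unipotent operator. So the leading coefficient of $D$ is a nonzero multiple of
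$$u^{-\sum_{H(F)<\tau}m_Fr_F}.$$
By Lemma \ref{lem:positive} it is not constant. Hence $D$ is not a unit of $\Lambda$.

Suppose now that the form in Theorem \ref{thm:rank} has finite rank. Then the classes $1,u,u^2,\dots$ give linearly dependent functionals. By Theorem \ref{thm:formula} there is a nonzero polynomial $P\in\QQ((q))[u]$ such that
$$\Res\,\la P\,\varepsilon\star\sS^d,\beta\ra=0\qquad\text{for every }\beta\in H_T .$$
Taking $\beta=u^j\gamma_k$ for all $j\ge0$ and all $k$, we find that $\la P\varepsilon\star\sS^d,\gamma_k\ra$ contains no negative power of $u$. By Poincar\'e duality $P\varepsilon\star\sS^d$ lies in $R$. Since $\sS$ is invertible in $R$, we conclude that $P\varepsilon\in R$.

Thus $\varepsilon$ is defined over the fraction field of $\Lambda$, and so is $D$. Now $D$ is a product of some of the eigenvalues of $\sS$ on the free $\Lambda$-module $R^{\even}$. So it is integral over $\Lambda$, and therefore it belongs to $\Lambda$. The same argument applied to $\sS^{-1}$ shows that $D^{-1}\in\Lambda$. Hence $D$ is a unit of $\Lambda$, which is a contradiction. \qed

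\begin{thebibliography}{HMPPS}

\bibitem[B]{B} K. Behrend, Gromov--Witten invariants in algebraic geometry, Invent. Math. 127 (1997).

\bibitem[BF]{BF} K. Behrend, B. Fantechi, The intrinsic normal cone, Invent. Math. 128 (1997).

\bibitem[BM]{BM} K. Behrend, Yu. Manin, Stacks of stable maps and Gromov--Witten invariants, Duke Math. J. 85 (1996).

\bibitem[CJW]{CJW} Q. Chen, F. Janda, R. Webb, Virtual cycles of stable (quasi-)maps with fields, arXiv:1911.09825.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera, D. Salamon, The symplectic vortex equations and invariants of Hamiltonian group actions, J. Symplectic Geom. 1 (2002).

\bibitem[Co]{Co} K. Costello, Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products, Ann. of Math. 164 (2006).

\bibitem[FTT]{FTT} E. Frenkel, C. Teleman, A. J. Tolland, Gromov--Witten gauge theory I, arXiv:0904.4834.

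\bibitem[GS]{GS} A. R. Gaio, D. Salamon, Gromov--Witten invariants of symplectic quotients and adiabatic limits, J. Symplectic Geom. 3 (2005).

\bibitem[Gi]{Gi} A. Givental, Equivariant Gromov--Witten invariants, Internat. Math. Res. Notices (1996).

\bibitem[GW]{GW} E. Gonz\'alez, C. Woodward, Quantum Witten localization and abelianization for qde solutions, arXiv:0811.3358.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, Localization of virtual classes, Invent. Math. 135 (1999).

\bibitem[HW]{HW} L. Herr, J. Wise, Costello's pushforward formula: errata and generalization, Manuscripta Math. 171 (2023).

\bibitem[HMPPS]{HMPPS} D. Holmes, S. Molcho, R. Pandharipande, A. Pixton, J. Schmitt, Logarithmic double ramification cycles, Invent. Math. 240 (2025).

\bibitem[Ir]{Ir} H. Iritani, Shift operators and toric mirror theorem, Geom. Topol. 21 (2017).

\bibitem[Ka]{Ka} J. Kalkman, Cohomology rings of symplectic quotients, J. Reine Angew. Math. 458 (1995).

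\bibitem[KP]{KP} J. Kass, N. Pagani, The stability space of compactified universal Jacobians, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Ki]{Ki} F. Kirwan, Cohomology of quotients in symplectic and algebraic geometry, Princeton University Press, 1984.

\bibitem[Kr]{Kr} A. Kresch, Cycle groups for Artin stacks, Invent. Math. 138 (1999).

\bibitem[Le]{Le} E. Lerman, Symplectic cuts, Math. Res. Lett. 2 (1995).

\bibitem[Me]{Me} M. Melo, Universal compactified Jacobians, Port. Math. 76 (2019).

\bibitem[M1]{M1} I. Mundet i Riera, Hamiltonian Gromov--Witten invariants, Topology 42 (2003).

\bibitem[M2]{M2} I. Mundet i Riera, A Hitchin--Kobayashi correspondence for K\"ahler fibrations, J. Reine Angew. Math. 528 (2000).

\bibitem[M3]{M3} I. Mundet i Riera, The biinvariant diagonal class for Hamiltonian torus actions, Adv. Math. 214 (2007).

\bibitem[MT]{MT} I. Mundet i Riera, G. Tian, A compactification of the moduli space of twisted holomorphic maps, Adv. Math. 222 (2009).

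\bibitem[Se]{Se} P. Seidel, $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings, Geom. Funct. Anal. 7 (1997).

\bibitem[TX]{TX} G. Tian, G. Xu, The symplectic approach of gauged linear $\sigma$-model, arXiv:1702.01428.

\bibitem[W]{W} C. Woodward, Quantum Kirwan morphism and Gromov--Witten invariants of quotients I, II, III, arXiv:1204.1765, 1408.5864, 1408.5869.

\end{thebibliography}

\end{document}
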